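\documentclass[12pt]{amsart}
\usepackage{amssymb,enumitem,hyperref}

\newcommand{\CC}{\mathbb C}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\LL}{\mathcal L}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\Spin}{\operatorname{Spin}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[A degree bound in the Vinberg--Kimelfeld criterion]
{An absolute degree bound in the Vinberg--Kimelfeld criterion and multiplicity-free branching rules}
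\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that there is an absolute constant $c$ with the following property. Let $H$ be a connected reductive subgroup of a semisimple group $G$, and suppose that one irreducible representation of $G$ is multiplicity free on $H$. Then the flag variety determined by the labels $\ge c$ of its highest weight is spherical under the product of $H$ and a torus commuting with $H$. This follows from a criterion of sphericity in bounded degree for smooth projective varieties.
\end{abstract}

\maketitle

\section{Introduction}

All varieties and groups in this paper are defined over $\CC$.

Let $H$ be a connected reductive group. An irreducible $H$-variety is \textit{spherical} if a Borel subgroup of $H$ has an open orbit in it. Suppose that $H$ lies in a semisimple group $G$, and let $X$ be the flag variety of $G$ attached to a dominant weight $\lambda$. By a theorem of Vinberg and Kimelfeld \cite{VK}, $X$ is $H$-spherical exactly when all the irreducible representations $R(k\lambda)$, $k \ge 1$, are multiplicity free on $H$. For the classical groups $G$, Avdeev and Petukhov \cite{AvP1,AvP2,AvP3} found all spherical actions on flag varieties and the resulting branching rules.

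The problem behind that work is to find all multiplicity-free restrictions $R(\lambda)|_H$. This is a condition on one representation, whereas sphericity is a condition on infinitely many. To pass from one to the other, one has to answer the following question.
\begin{enumerate}[label=(P)]
\item Does sphericity follow from the multiplicity freeness of a single representation $R(k\lambda)$, with $k$ independent of $G$, $H$, and $\lambda$?
\end{enumerate}

For a fixed nonspherical action, multiplicities appear in some degree and then grow at least linearly (see \cite[Lemma~2.10]{Kob}), but this gives no control over the degree. The uniform information known to us comes from explicit classifications of multiplicity-free restrictions, chiefly in two situations:
\begin{enumerate}[label=(K\arabic*)]
\item tensor products and restrictions to Levi subgroups (Stembridge \cite{Ste});
\item irreducible simple subgroups of type $\mathsf A$ in $\SL_n$ (Liebeck, Seitz, and Testerman \cite{LST}).
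\end{enumerate}

Tori give an obvious obstruction in (P): for the action of $\CC^\times$ on $\CC^3$ with weights $0,1,n$, the first multiplicity occurs in degree $n$. In this paper we show that there is no other obstruction. Once $H$ is enlarged by a commuting torus, (P) has a positive answer for all semisimple $G$ and all $H$. Thus the lists of Avdeev and Petukhov account for every multiplicity-free restriction from a classical group whose highest weight has all its nonzero labels above an absolute bound. Homogeneity of $X$ plays no role in the proof, and the main theorem concerns arbitrary smooth projective $H$-varieties. The precise statements are in \S\,\ref{sect_results}.

We now outline the argument. The obstacle is that generators of the algebra of highest weight vectors have unbounded degrees even in the spherical case, as the minors of a matrix show. Hence (P) cannot be settled by bounding generators and relations.

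As in \cite{Pan,AvP3}, we pass to the normal space $N$ of a closed orbit, which is a module over a Levi subgroup $L \subset H$. We show that the linear functions on $N$ come from sections of degree at most~$7$. It follows that $N$ is spherical under the product of $L$ and the torus rescaling its summands. The only classification we use is that of spherical modules \cite{Kac,BR,Lea}.

The main task is then to rule out long relations between weights, which cannot be seen directly in bounded degree. For this we use Knop's theorem \cite{Kn1} that the invariant valuations with given values on the Borel invariants form a cone. Each wall of this cone is given by a function of bounded degree, and the hypothesis makes that function essentially unique. All the walls pass through one point, and this forces all other functions involved to be monomials in those given by the walls.

The paper is organized as follows. Notation is fixed in \S\,\ref{sect_notation}, background is collected in \S\,\ref{sect_prelim}, and the results are stated in \S\,\ref{sect_results}. In \S\,\ref{sect_tools} we prove two uniform statements on spherical modules. The module $N$ is studied in \S\,\ref{sect_slice} and the valuations in \S\,\ref{sect_walls}. The proofs are completed in \S\,\ref{sect_end}.

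\section{Notation and conventions}
\label{sect_notation}

We fix a maximal torus and a Borel subgroup $T \subset B \subset H$ and denote by $\Pi$ the set of simple roots. For a Levi subgroup $L \supset T$ with simple roots $\Pi_L \subset \Pi$, we use the Borel subgroup $B \cap L$. Lengths in the root lattice are measured by the invariant form for which the short roots of each simple factor of $H$ have squared length~$2$.

An \textit{eigenvector} is a nonzero semi-invariant of the Borel subgroup of the group under consideration ($H$ or $L$). Further notation:

$e_\alpha$ is a root vector for a root $\alpha$;

$\wt F$ is the weight of an eigenvector $F$;

$\langle F \rangle$ is the submodule generated by $F$;

$L'$ is the derived subgroup of $L$;

$Q^u$ is the unipotent radical of a parabolic subgroup $Q$.

The \textit{labels} of a weight are its values on the simple coroots. A simple root \textit{moves} an eigenvector $F$ if the corresponding label of $\wt F$ is nonzero.

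A quantity is \textit{bounded} if it has an upper bound independent of all groups, modules, and varieties involved.

\section{Preliminaries}
\label{sect_prelim}

\subsection{Invariant valuations}

Valuations take values in $\QQ$ and vanish on $\CC^\times$. A valuation of a function field is \textit{geometric} if it is trivial or a positive multiple of the order along a prime divisor of a normal model. This property is preserved by restriction to a subfield and by extension to a finite extension. If $v$ is geometric and $\partial$ is a derivation of the field, then $v(\partial F) - v(F)$ has a lower bound independent of $F$.

Let $v$ be an invariant valuation of a domain on which $H$ acts rationally. The sets $\{v \ge a\}$ are then submodules. Hence $v(\xi F) \ge v(F)$ for $\xi \in \mathfrak h$, and $v$ is constant on the nonzero elements of a simple submodule. Also, $v(F)$ is the minimum of $v$ on the isotypic components of $F$, and $v$ is determined by its values on eigenvectors.

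Now let $X$ be an irreducible $H$-variety, and let $\Lambda$ be the lattice of weights of eigenvectors in $\CC(X)$. If two valuations $v,v'$ agree on $\CC(X)^B$, then there is $a \in \Hom(\Lambda,\QQ)$ with $v'(F) = v(F) + a(\wt F)$ for all eigenvectors $F$. In this case we write $v' = v + a$.

\begin{theorem}[Knop \cite{Kn1}; see also \cite{Kn3,Tim}] \label{thm_Knop}
An $H$-invariant geometric valuation of $\CC(X)$ is determined by its values on eigenvectors. Those trivial on $\CC(X)^B$ form a polyhedral cone $\mathcal C \subset \Hom(\Lambda,\QQ)$. Those extending a given geometric valuation of $\CC(X)^B$ form a translate $v_1 + \mathcal C$ of this cone.
\end{theorem}

\subsection{Eigenvectors with prescribed differential}

Let $f$ be an eigenvector of weight $\lambda$. Let $s$ be a weight vector in a finite-dimensional $H$-module $J$ such that $e_\alpha^{\langle \lambda,\alpha^\vee\rangle+1}s = 0$ for all $\alpha \in \Pi$. By \cite{PRV}, the module $\langle f \rangle \otimes J$ contains an eigenvector
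\begin{equation} \label{eqn_PRV}
f \otimes s + \sum\nolimits_i f'_i \otimes s'_i,
\end{equation}
where the $f'_i$ are weight vectors of weights different from $\lambda$.

Let $W$ be a finite-dimensional $H$-module whose weight space of weight $\lambda$ is spanned by the eigenvector $f$. Let $y \in \PP(W^*)$ be the point where all the other weight spaces vanish, and put $Y = Hy$. Given an irreducible $H$-stable closed subvariety $X \subset \PP(W^*)$ containing $Y$, put $N = T_yX/T_yY$. This is a module over the stabilizer of $y$, which contains the Borel subgroup opposite to $B$.

\begin{lemma} \label{lemma_lift}
Let $n \ge 0$, and let $\eta \in N$ be a nonzero vector of weight $\beta$ such that $e_{-\alpha}^{n\langle\lambda,\alpha^\vee\rangle+1}\eta = 0$ for all $\alpha \in \Pi$. Then the homogeneous coordinate ring of $X$ contains an eigenvector $s$ of degree $n+2$ and weight $(n+2)\lambda - \beta$ that vanishes on $Y$ and satisfies $d_y(s/f^{n+2})(\eta) \ne 0$.
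\end{lemma}

\begin{proof}
Let $J$ be the space of elements of degree $2$ vanishing on $Y$. By Kostant's theorem (see \cite[\S\,3.5]{BK}), $Y$ is a scheme-theoretic intersection of quadrics. So the map $J \to N^*$, $s \mapsto d_y(s/f^2)$, is surjective. It commutes with all $e_{-\alpha}$.

Choose a Hermitian product on $J$ for which the weight spaces are orthogonal and $e_{-\alpha}$ is adjoint to $e_\alpha$. Let $s_0 \in J$ represent the functional $\eta \in N \subset J^*$. Then $\eta(s_0) \ne 0$, and $e_\alpha^{n\langle\lambda,\alpha^\vee\rangle+1}s_0 = 0$ for all $\alpha$. Apply (\ref{eqn_PRV}) to $f^n$ and $s_0$ and multiply out to get $s = f^ns_0 + \sum f'_is'_i$. All $f'_i$ and $s'_i$ vanish at $y$, so only the first term contributes to the differential.
\end{proof}

\subsection{Spherical modules}
\label{subsec_modules}

Let $L$ be a connected reductive group and let $N = N_1 \oplus \ldots \oplus N_r$ be a sum of simple $L$-modules. The algebra $\CC[N]$ is graded by multidegrees in $\ZZ^r$. We call $N$ \textit{$d$-free} if every multihomogeneous component of total degree at most $d$ is multiplicity free. Thus $N$ is $\infty$-free if and only if it is spherical under $L' \times (\CC^\times)^r$.

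Group the $N_j$ into \textit{blocks} as finely as possible so that each simple factor of $L$ acts nontrivially on at most one block. Then $N$ is $\infty$-free if and only if all its blocks are. The $\infty$-free blocks were classified in \cite{Kac,BR,Lea}. We refer to the tables in \cite[\S\,5]{Kn} as \textit{the list}. Every block in the list has at most two summands.

For the rest of this subsection, $N$ is $\infty$-free. The eigenvectors in $\CC[N]$ span a polynomial algebra. Its multihomogeneous generators are irreducible polynomials, called the \textit{basic eigenvectors}. We use the following notation:

$x_j$ is an eigenvector in $N_j^*$;

$\Gamma$ is the group of Laurent monomials in the basic eigenvectors, with coefficients in $\CC^\times$;

$\Gamma^0 \subset \Gamma$ is the subgroup of elements of multidegree zero, and $\Xi = \wt \Gamma^0$;

$E \subset \CC(N)$ is the field of functions of multidegree zero, so $\CC(N) = E(x_1,\ldots,x_r)$;

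$\Theta$ is the monoid of $\theta \in \Gamma^0$ with $w(\theta) \ge 0$ for all $L$-invariant valuations $w$ of $\CC(N)$.

The eigenvectors in $E$ are the elements of $\Gamma^0$. They are determined up to scalars by their weights, which lie in the root lattice of $L$. If $M \in \Gamma$ is a polynomial of multidegree $(d_j)$, then $M \in \prod \langle x_j\rangle^{d_j}$, whence
\begin{equation} \label{eqn_Theta}
M \big/ \prod\nolimits_j x_j^{d_j} \in \Theta.
\end{equation}
In particular, $\Theta$ generates the group $\Gamma^0$.

The number of basic eigenvectors is unbounded only in the following families of the list. The groups acting are $\GL_n$ or $\GL_m \times \GL_n$. In each case we define eigenvectors $g_1,\ldots,g_p$, where ``corner'' means upper left corner.
\begin{itemize}
\item[(I)] The block consists of all $m \times n$ matrices, of symmetric matrices, or of skew-symmetric matrices. Here $g_j$ is the corner minor of order $j$ or the corner Pfaffian of order $2j$, and $p$ is the largest possible index.
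\item[(II)] The block consists of pairs $(\Phi,b)$, with $\Phi$ a skew-symmetric $n \times n$ matrix and $b \in \CC^n$. Here $g_{2l}$ is the corner Pfaffian of order $2l$, $g_{2l-1}$ is the Pfaffian of the corner of order $2l-1$ bordered by $b$, and $p = n$.
\item[(III)] The block consists of pairs $(\Phi,b)$, with $\Phi$ an $m \times n$ matrix and $b \in \CC^m$. Here $g_{2l}$ is the corner minor of order $l$, $g_{2l-1}$ is the same minor with its last column replaced by $b$, and $p = \min(2m,2n+1)$.
\item[($*$)] Families (II$^*$) and (III$^*$) consist of pairs $(\Phi,b^*)$, with $\Phi$ as in (II) or (III) and $b^* \in (\CC^n)^*$. The $g_j$ are obtained by substituting $b = \Phi b^*$, and $p = n-1$ or $p = \min(2m,2n-1)$, respectively. There is one more eigenvector $z = b^*_n$.
\end{itemize}
The basic eigenvectors are the $g_j$ and, when present, $z$. The only exceptions are (II$^*$) with $n$ even and (III$^*$) with $m \ge n$, where $g_p$ must be replaced by $g_p/z$.

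We call such a block a \textit{chain} if $p \ge 4$, and we call all other blocks in the list \textit{small}. For small blocks, the number of basic eigenvectors, their degrees, and the sums of the labels of their weights are bounded.

For a chain, put $g_0 = 1$ and $h_j = g_j/g_{j-1}$. Put $\theta_j = h_j/g_1$ if $j$ is odd or the family is (I), and $\theta_j = h_jg_1/g_2$ otherwise.

\begin{lemma} \label{lemma_chain}
The following assertions hold for every chain.
\begin{enumerate}[label=\textup{(\alph*)}]
\item The $h_j$, together with $z$ when present, form a basis of the group of Laurent monomials modulo scalars. Their weights are pairwise orthogonal, and each is a sum of one or two of the standard weights $\pm\varepsilon_i, \pm\varepsilon'_i$.
\item For $2 \le j \le p-1$, there is a simple root $\gamma_j$ that moves $g_j$ and no other basic eigenvector, except possibly $g_{j-1}$.
\item $\theta_j \in \Theta$ for all $j$.
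\end{enumerate}
\end{lemma}

\begin{proof}
The weight of $h_j$ is $\varepsilon_j + \varepsilon'_j$, $2\varepsilon_j$, or $\varepsilon_{2j-1}+\varepsilon_{2j}$ in (I), and $\varepsilon_j$ in (II) and (II$^*$). In (III) and (III$^*$) we have $\wt h_{2l-1} = \varepsilon_l$ and $\wt h_{2l} = \varepsilon'_l$. The weight of $z$ is $-\varepsilon_n$ in (II$^*$) and $-\varepsilon'_n$ in (III$^*$). This gives (a) and (b).

If $j$ is odd or the family is (I), expansion along the last column gives $g_j \in \langle g_1\rangle\langle g_{j-1}\rangle$. Otherwise, border the matrix defining $g_j$ by $b$ and repeat the first row (for Pfaffians, the first column as well). The resulting determinant or Pfaffian is zero. Its expansion along the repeated row gives $g_1g_j \in \langle g_2\rangle\langle g_{j-1}\rangle$. This proves (c).
\end{proof}

\section{Statement of the main results}
\label{sect_results}

\subsection{Smooth projective varieties}

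Let $X$ be a smooth irreducible projective $H$-variety with a very ample $H$-linearized line bundle $\LL$. Decompose $H^0(X,\LL) = V_1 \oplus \ldots \oplus V_q$ into simple $H$-modules and regard $X$ as a subvariety of $\PP(V_1^* \oplus \ldots \oplus V_q^*)$. The torus $(\CC^\times)^q$ rescales the summands. Let $S$ be the identity component of the stabilizer of $X$ in this torus.

\begin{theorem} \label{thm_main}
There is a positive integer $c$, independent of $H$, $X$, and $\LL$, such that the following assertions hold whenever $H^0(X,\LL^k)$ is multiplicity free for some $k \ge c$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item The closure of the image of the rational map $X \dashrightarrow \PP(V_1^*) \times \ldots \times \PP(V_q^*)$ is $H$-spherical. In particular, $X$ is $H$-spherical if $q = 1$.
\item If $X$ is the zero set of forms of degree at most $k$, then $X$ is $(H \times S)$-spherical.
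\end{enumerate}
\end{theorem}

\subsection{Flag varieties and branching rules}

Let $G$ be a simply connected semisimple group with fundamental weights $\pi_i$, and let $H \subset G$ be a connected reductive subgroup. For a nonempty set $I$ of indices, let $X_I$ be the flag variety attached to the weight $\pi_I = \sum_{i \in I}\pi_i$. Let $C_I$ be the identity component of the centralizer of $H$ in $\Aut X_I$. Below, $c$ is the constant of Theorem~\ref{thm_main}.

\begin{theorem} \label{thm_flag}
Suppose that $X_I$ is not $(H \times C_I)$-spherical. Then for every dominant weight $\lambda = \sum \lambda_i\pi_i$, some simple $H$-module occurs in $R(\lambda)$ with multiplicity at least
\[
1 + \min_{i \in I}\lfloor \lambda_i/c \rfloor.
\]
\end{theorem}

\begin{corollary} \label{crl_flag}
Let $\lambda$ be a dominant weight such that $I = \{i \mid \lambda_i \ge c\}$ is nonempty.
\begin{enumerate}[label=\textup{(\alph*)}]
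\item If $R(\lambda)|_H$ is multiplicity free, then $C_I$ is a torus and $X_I$ is $(H \times C_I)$-spherical.
\item Suppose that $\lambda_i = 0$ for $i \notin I$ and that the image of $H$ in $\Aut X_I$ contains $C_I$. Then $R(\lambda)|_H$ is multiplicity free if and only if $X_I$ is $H$-spherical.
\end{enumerate}
\end{corollary}

\begin{remark}
Usually the identity component of $\Aut X_I$ is the image of $G$, and then $C_I$ is the image of the connected centralizer of $H$ in $G$. The exceptions come from three kinds of factors of $X_I$ (see \cite{Dem}): the projective space for $\Sp_{2n}$, the maximal isotropic Grassmannian for $\Spin_{2n+1}$, and the quadric for $\mathsf G_2$. These are also flag varieties of $\SL_{2n}$, $\Spin_{2n+2}$, and $\Spin_7$, respectively. Hence for classical $G$ all actions arising in Corollary~\ref{crl_flag}, and all branching rules arising in its part (b), are described in \cite{AvP1,AvP2,AvP3}.
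\end{remark}

\begin{remark}
One has $c \ge 6$, because the covariants of the binary cubic have their first multiplicity in degree $6$. Our proof yields a much larger constant, which we have not computed. The tables in \cite{LST} are consistent with $c = 6$. We do not know whether this value works in general.
\end{remark}

\section{Main tools}
\label{sect_tools}

\subsection{Recognizing spherical modules}

\begin{proposition} \label{prop_c0}
There is a constant $c_0 \ge 6$ such that every $c_0$-free module is $\infty$-free.
\end{proposition}

\begin{proof}
Let $N$ be $d$-free but not $\infty$-free, with $d \ge 6$. We show that $d$ is bounded.

Dropping summands preserves $d$-freeness. A block with three or more summands contains three summands that form a block, and that block is not in the list. So we may assume $r \le 3$.

Let $L_1$ be a standard Levi subgroup of $L$. The $L_1$-module generated by an eigenvector of $N_j^*$ is dual to a $d$-free module, because the eigenvectors of $L_1$ in its symmetric powers are eigenvectors of $L$. We use this to restrict the highest weights of the $N_j^*$.

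A binary form of degree at least $3$ has the semi-invariants $a_0a_2 - a_1^2$ and $a_0^2a_3 - 3a_0a_1a_2 + 2a_1^3$. The cube of the first and the square of the second have degree $6$ and the same weight, and they are not proportional. Hence all labels are at most~$2$.

There are finitely many simple modules with labels at most $2$ over simply connected semisimple groups of rank at most $6$. So, once $d$ exceeds a certain constant, the module obtained from $N_j$ for any $L_1$ of semisimple rank at most $6$ is in the list. In the list,
\begin{itemize}
\item no simple module involves three simple factors;
\item no simple module for $\mathsf A_5$ has a nonzero middle label;
\item the only nontrivial simple modules for $\mathsf B_6$, $\mathsf C_6$, $\mathsf D_6$ are the tautological ones.
\end{itemize}
Any five nodes of a Dynkin diagram include three pairwise nonadjacent ones. So each $N_j^*$ has at most four nonzero labels, and at most twelve simple factors act nontrivially on $N$. On a factor of rank at least $9$, nonzero labels occur only at the first two nodes and, in type $\mathsf A$, at the last two.

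Let $N^\circ$ be obtained from $N$ by lowering all ranks greater than $9$ to $9$, keeping the types and the labels at the ends. There are finitely many possibilities for $N^\circ$. Replace the lowered factors, on both $N$ and $N^\circ$, by the corresponding groups $\GL$, $\Sp$, or $\mathrm O$. The simple modules of these groups are spaces of traceless tensors of given symmetry type. Each embeds in the simple module of the same type for the larger rank. In particular, $N^\circ \subset N$.

The multiplicity of a simple module $W^\circ$ in a multihomogeneous component of $\CC[N^\circ]$ is the dimension of the space of invariant polynomials on $N^\circ \oplus W^\circ$ that have this multidegree on $N^\circ$ and are linear on $W^\circ$. By the first fundamental theorem \cite{Wey}, such invariants are expressed through complete contractions of the tensor indices of the lowered factors. Hence they extend to invariants on $N \oplus W$, where $W \supset W^\circ$ is the corresponding module for the larger ranks. So these multiplicities are at most $1$ up to degree $d$. After restriction to the identity component they are at most $2^{12}$.

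A nonspherical module has unbounded multiplicities. Since there are finitely many $N^\circ$, either $d$ is bounded or $N^\circ$ is $\infty$-free. In the latter case $N$ is $\infty$-free too, because the list is stable under raising the rank of a factor of rank~$9$. This contradicts our assumption.
\end{proof}

\subsection{Eigenvectors of bounded order}

Let $N$ be $\infty$-free, and retain the notation of \S\,\ref{subsec_modules}. Suppose that each eigenvector $F \in \CC[N]$ is assigned a nonnegative integer $\ord F$, its \textit{order}, with $\ord 1 = 0$ and the following properties.
\begin{enumerate}[label=(O\arabic*)]
\item $\ord(FF') \le \ord F + \ord F'$, and $\ord x_j \le 7$ for all $j$.
\item If $w(F') \ge w(F)$ for all $L$-invariant valuations $w$, then $\ord F' \le \ord F$.
\item Eigenvectors of the same weight and of order at most $k$ are proportional.
\end{enumerate}
By (\ref{eqn_Theta}), a monomial of bounded degree has bounded order. The converse need not hold, and an eigenvector need not be a monomial.

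\begin{proposition} \label{prop_rigid}
For every $d$ there is $k(d)$ such that, if $k \ge k(d)$, the following assertions hold for all eigenvectors $F,F' \in \CC[N]$ of order at most $d$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item The ratio of any two monomials occurring in $F$ is $L$-invariant.
\item If $\wt(F/F')$ lies in $\QQ\Xi$ and in the root lattice of $L$ and has length at most $d$, then a positive power of $F/F'$ belongs to $\Gamma^0$.
\end{enumerate}
\end{proposition}

\begin{proof}
In this proof bounds may depend on $d$. Call an element of $\Gamma$ \textit{light} if it is a ratio of two polynomial monomials of bounded degree.

\textit{Exponents.} Let $\delta \in \Gamma^0$ have weight of bounded length. Different blocks contribute orthogonal elements of the root lattice, so $\delta$ involves a bounded number of blocks. On a small block, the exponents of $\delta$ are determined by its multidegree and labels through one of finitely many linear systems. For chains we have Lemma~\ref{lemma_chain}(a). Therefore $\delta$ is the product of a light element and a bounded number of factors $h_j^{\pm 1}$. The same reasoning shows that a bounded multiple of any element of the root lattice lying in $\QQ\Xi$ belongs to $\Xi$.

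(a) Write $F = M\sum_i m_i$, where $M$ and the $Mm_i$ are the monomials of $F$ and $m_1 = 1$. All $m_i$ have weight zero. Suppose that $m = m_2$ is not $L$-invariant. If $\beta$ is a simple root with $e_{-\beta}m \ne 0$, then $t = e_{-\beta}m/m$ is an eigenvector of weight $-\beta$ and lies in $\Theta$. We claim that $\beta$ and $\theta \in \Theta$ can be chosen so that $t\theta$ is light.

To prove the claim, we may replace $m$ by a non-$L'$-invariant factor belonging to one block. This factor has zero labels. If the block is small, then $t$ itself is light. Suppose that the block is a chain.

If $g_1$ occurs in $m$, then the family is (III) or (III$^*$), since otherwise some simple root moves $g_1$ alone. For $\beta = \gamma_2$, the element $t$ is a nonzero multiple of $e_{-\beta}(g_1/g_2)/(g_1/g_2)$, so it is light.

If $g_1$ does not occur in $m$, then neither do $g_2,\ldots,g_{p-1}$, by Lemma~\ref{lemma_chain}(b) and induction. Since $m$ is not $L'$-invariant, there are two remaining basic eigenvectors, moved by a common simple root $\beta$. This happens only in (II$^*$) with $n$ odd and in (III$^*$) with matrices of size $(n-1) \times n$. In both cases $p$ is even, and comparing weights shows that $t$ is proportional to $1/(h_pz)$. Then $t\theta_p$ is proportional to $g_1/(g_2z)$. The claim follows.

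Write $t\theta = M_1/M_2$ with polynomial monomials $M_1,M_2$ of bounded degree. Since weights determine elements of $\Gamma^0$ up to scalars, $e_{-\beta}m_i = a_itm_i$ with $a_i \in \CC$, $a_1 = 0$, and $a_2 = 1$. The eigenvector $F_1 = M\sum a_im_i$ is not proportional to $F$, and $tF_1 = M\,e_{-\beta}(F/M)$. For every $L$-invariant valuation $w$ we obtain
\[
w(M_1F_1) = w(M_2\theta\, tF_1) \ge w(M_2F).
\]
By (O2), both $M_1F_1$ and $M_1F$ have bounded order. They have the same weight, which contradicts (O3) for large $k$.

(b) Passing to bounded powers of $F$ and $F'$, we may assume that $\wt(F/F') = \wt\delta$ with $\delta \in \Gamma^0$. In each chain, let $n_j$ be the exponent of $h_j$ in $\delta$ with respect to the basis of Lemma~\ref{lemma_chain}(a). Then
\[
\delta = \frac{M_1\theta'}{M_2\theta},
\]
where $M_1,M_2$ are polynomial monomials of bounded degree, and $\theta,\theta'$ are products of a bounded number of elements $\theta_j$ with $n_j \ne 0$.

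Suppose that there is an eigenvector $P$ of bounded order such that $P\theta$ and $P\theta'$ are polynomials. Then $FM_2P\theta$ and $F'M_1P\theta'$ have the same weight, and they have bounded order by (O2). For large $k$ they are proportional, so $F/F' \in \Gamma^0$.

The denominator of $\theta_j$ divides $g_1g_2g_{j-1}$. So to construct $P$ it suffices to show, for each $j$ with $n_j \ne 0$, that $g_{j-1}$ divides an eigenvector of bounded order. If $i < p$ and $g_i$ divides an eigenvector $P_1$, then $P_1g_1g_2\theta_{i+1}$ is a polynomial divisible by $g_{i+1}$, of order at most $\ord(P_1g_1g_2)$. Hence it suffices to find $i < j$, with $j - i$ bounded, such that $g_i$ divides an eigenvector of bounded order.

The number of nonzero exponents is bounded. So there is $l \le j$, with $j-l$ bounded, such that either $l \le 3$, or $n_l \ne 0$ and $n_{l-1} = n_{l-2} = 0$. In the first case $j$ is bounded and we are done. In the second case $g_{l-1}$ occurs in $\delta$ and $g_{l-2}$ does not. Thus $\gamma_{l-1}$ moves $\delta$, and hence it moves $F$ or $F'$. By Lemma~\ref{lemma_chain}(b), one of $g_{l-1},g_{l-2}$ divides a monomial of that eigenvector. An $L$-invariant Laurent monomial involves only $L'$-invariant basic eigenvectors, so by (a) it divides the whole eigenvector.
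\end{proof}

\section{The slice at a closed orbit}
\label{sect_slice}

We prove Theorem~\ref{thm_main} with
\[
c = \max(7c_0,\, k(204)).
\]
In this section and the next one, we assume its hypotheses. Put $A_n = H^0(X,\LL^n)$ and $A = \bigoplus_n A_n$. Multiplication by a power of an eigenvector in $A_1$ shows that $A_n$ is multiplicity free for all $n \le k$.

\subsection{Local structure}

Choose a regular dominant cocharacter of $T$ separating the weights of $A_1$, and let $\lambda$ be the weight on which it is largest. Every nonzero vector of weight $\lambda$ is an eigenvector, so this weight space is a line $\CC f$. The cocharacter contracts the affine set $X_f = \{f \ne 0\}$ to a point $y$. Thus Lemma~\ref{lemma_lift} applies with $W = A_1$. As there, put $Y = Hy$ and $N = T_yX/T_yY$.

Let $Q = LQ^u$ be the stabilizer of the line $\CC f$. Then $\Pi_L$ consists of the simple roots not moving $f$. The stabilizer of $y$ is the opposite parabolic subgroup. We denote by $\mathfrak n$ the Lie algebra of its unipotent radical. For $\alpha \in \Pi \setminus \Pi_L$, let $\mathfrak n_\alpha$ be the simple $L$-module generated by $e_{-\alpha}$. The $\mathfrak n_\alpha$ generate $\mathfrak n$. Fix a rational linear function $\ell$ on the weights of $T$ that equals $0$ on $\Pi_L$ and $-1$ on $\Pi \setminus \Pi_L$.

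Put $u_\gamma = e_{-\gamma}f/f$ for $e_{-\gamma} \in \mathfrak n$, and let $Z \subset X_f$ be the common zero set of the $u_\gamma$. The local structure theorem \cite{BLV} gives $X_f \simeq Q^u \times Z$. In other words,
\[
O := \CC[X_f] = \CC[Z][u_\gamma], \qquad \CC[Z] = O^{Q^u}.
\]
The group $Q$ acts on the $u_\gamma$ by affine substitutions. The variety $Z$ is smooth, and $T_yZ \simeq N$ as $L$-modules.

For $F \in \CC[Z]$, let $\ord F$ be the least $n \ge 0$ with $Ff^n \in A_n$. This defines a multiplicative filtration by $L$-submodules, and it satisfies (O3). Since $X$ is normal, $\ord F \le n$ if and only if $v_D(F) \ge -n\,v_D(f)$ for all components $D$ of the divisor of $f$. These components are $Q$-stable, so (O2) holds as well.

\subsection{Coordinates of order at most seven}

\begin{proposition} \label{prop_slice}
There is an $L$-equivariant isomorphism $\CC[N] \simeq \CC[Z]$ under which the linear functions have order at most $7$. The module $N$ is $\infty$-free.
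\end{proposition}

\begin{proof}
Let $\mathfrak m \subset \CC[Z]$ be the ideal of $y$. Let $N' \subset N$ be the $L$-submodule of vectors annihilated by $\mathfrak n_\alpha^6$ for all $\alpha \in \Pi \setminus \Pi_L$.

Lemma~\ref{lemma_lift} with $n = 5$ applies to every lowest weight vector of $N'$. Therefore the differentials of the elements of $\mathfrak m$ of order at most $7$ restrict onto $N'^*$. An equivariant splitting gives a homomorphism $\CC[N'] \to \CC[Z]$, which is injective because $Z$ is smooth at $y$. Since $k \ge 7c_0$, the module $N'$ is $c_0$-free. By Proposition~\ref{prop_c0}, it is $\infty$-free.

Suppose that $N' \ne N$. Among the simple submodules not contained in $N'$, choose $W_0$ with the largest value of $\ell$ on its weights. There is $\alpha$ with $\mathfrak n_\alpha^6W_0 \ne 0$. Hence there are simple submodules $W_1,\ldots,W_6$ with $W_{i+1} \subset \mathfrak n_\alpha W_i$. The value of $\ell$ increases by $1$ at each step, so these submodules are independent and lie in $N'$.

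\textit{Case}~1: some simple factor of $L$ acts nontrivially on $\mathfrak n_\alpha$. This factor acts nontrivially on at least one of any two consecutive $W_i$. So it acts nontrivially on three summands of $N'$, which contradicts the list.

\textit{Case}~2: $\mathfrak n_\alpha = \CC e_{-\alpha}$. The highest weights of $W_1^*,W_2^*,W_3^*$ form an arithmetic progression. If $x'_1,x'_2,x'_3$ are the corresponding eigenvectors, then $x'_1x'_3$ and $(x'_2)^2$ violate (O3).

Hence $N' = N$. The contracting cocharacter grades $\CC[Z]$ positively, with irrelevant ideal $\mathfrak m$. So the lift of $N^* = \mathfrak m/\mathfrak m^2$ generates $\CC[Z]$.
\end{proof}

From now on we identify $Z$ with $N$. Then \S\,\ref{subsec_modules} applies, and Proposition~\ref{prop_rigid} holds with $d = 204$. The eigenvectors of $H$ in $\CC(X)$ are the eigenvectors of $L$ in $\CC(N)$. We denote their weight lattice by $\Lambda$.

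\section{Walls of the valuation cone}
\label{sect_walls}

\subsection{Extending valuations from the slice}

For an $L$-invariant valuation $w$ of $\CC(N)$, define a valuation $\widehat w$ of $\CC(X)$ by
\[
\widehat w\Big(\sum\nolimits_\nu F_\nu u^\nu\Big) = \min_\nu w(F_\nu), \qquad F_\nu \in \CC[N].
\]
It is $Q$-invariant, and $\widehat w(\varphi) = \min_{g \in Q^u} w((g\varphi)|_Z)$ for $\varphi \in O$. For $\xi \in \mathfrak n$ and $\varphi \in O$, put $\partial_\xi\varphi = (\xi\varphi)|_Z$.

We extend any valuation $v$ of $\CC(X)$ to $A$ by $v(s) = v(s/f^n)$ for $s \in A_n$, taking the minimum over homogeneous components. If $v$ is $H$-invariant, then so is the extension. Indeed, $h \mapsto v(hf/f)$ is then a homomorphism $H \to \QQ$ with finite image, so it vanishes.

\begin{lemma} \label{lemma_ext}
Every $H$-invariant valuation $v$ of $\CC(X)$ equals $\widehat w$ for $w = v|_{\CC(N)}$. For an $L$-invariant valuation $w$, the valuation $\widehat w$ is $H$-invariant if and only if $w(\partial_\xi\varphi) \ge \widehat w(\varphi)$ for all $\xi \in \mathfrak n$ and $\varphi \in O$.
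\end{lemma}

\begin{proof}
We have $v(u_\gamma) = 0$, so $v \ge \widehat w$ on $O$. The element $\varphi|_Z$ of $O^{Q^u}$ is a linear combination of $Q^u$-translates of $\varphi$ with coefficients in $\CC[u_\gamma]$. Hence $v(\varphi|_Z) \ge v(\varphi)$. Applying this to all translates of $\varphi$ gives $\widehat w \ge v$.

The condition in the second assertion is clearly necessary. Assume that it holds. For $\zeta \in \mathfrak h$ and $g \in Q^u$ we have $g(\zeta\varphi) = (\operatorname{Ad}(g)\zeta)(g\varphi)$, and $\mathfrak h = \mathfrak n + \mathfrak q$. It follows that $\widehat w(\zeta\varphi) \ge \widehat w(\varphi)$. Since $\widehat w(\zeta f/f) \ge 0$, the filtration of each $A_n$ by $\widehat w$ is $\mathfrak h$-stable, and therefore $H$-stable.
\end{proof}

\subsection{Adapted valuations}
\label{subsec_adapted}

Let $\mathcal F \subset \CC[N]$ be a finite set of eigenvectors of order at most $8$ that contains $1,x_1,\ldots,x_r$. Let $\Delta$ be the multiplicative group it generates. Note that $\CC[N] \subset E[\Delta]$.

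There are $m_1,\ldots,m_r \in \Delta$, algebraically independent over $E$, such that
\begin{equation} \label{eqn_Noether}
E[\Delta] \ \text{ is integral over } \ E[m_1^{\pm1},\ldots,m_r^{\pm1}].
\end{equation}
This is Noether normalization for Laurent polynomials. Given a relation among generators of $\Delta$, a monomial change of generators makes its two extreme coefficients with respect to the last generator into monomials, and one proceeds by induction.

We call a valuation of $\CC(N)$ \textit{adapted} to $\mathcal F$ if its restriction to $E(m_1,\ldots,m_r)$ is \textit{monomial}. This means that for some $b \in \QQ^r$ it is given by
\[
\sum\nolimits_\nu F_\nu m^\nu \mapsto \min\{b\cdot\nu \mid F_\nu \ne 0\}, \qquad F_\nu \in E.
\]
Adapted valuations are geometric and vanish on $\Gamma^0$. They are also $L$-invariant. Indeed, Proposition~\ref{prop_rigid}(a) gives $hm_i/m_i \in E$ for $h \in L$. So $L$ preserves every monomial valuation and, being connected, fixes each of its finitely many extensions.

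Put $\mathfrak a = \Hom(\Lambda/\Xi,\QQ)$, and note that $\ell \in \mathfrak a$. Grade $\CC[N]$ by $\Lambda/\Xi$, placing $N_j^*$ in degree $\wt x_j$. By (\ref{eqn_Theta}), the isotypic component of highest weight $\mu$ has degree $\mu + \Xi$. Given an adapted valuation $w$ and $a \in \mathfrak a$, we can therefore add $a(\chi)$ to the values of $w$ in each degree $\chi$. The result is an adapted valuation $w + a$, since $E$ has degree zero and the $m_i$ are homogeneous. Put
\[
\mathcal P(w) = \{a \in \mathfrak a \mid \widehat{w+a} \text{ is $H$-invariant}\}, \qquad \mathcal C_0 = \mathcal C \cap \mathfrak a,
\]
where $\mathcal C$ is the cone of Theorem~\ref{thm_Knop}.

\begin{lemma} \label{lemma_cone}
Let $w$ be adapted to $\mathcal F$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item Suppose that $w(\partial_\xi\varphi) > \widehat w(\varphi)$ for all $\xi \in \mathfrak n$ and all nonzero $\varphi \in O$. Then $0$ is an interior point of $\mathcal P(w)$.
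\item The cone $\mathcal C_0$ spans $\mathfrak a$, and $\mathcal P(w) = a_w + \mathcal C_0$ for some $a_w \in \mathfrak a$.
\end{enumerate}
\end{lemma}

\begin{proof}
Extend the grading to $O$ by placing the $u_\gamma$ in degree zero. Let $\xi$ run over the root vectors in $\mathfrak n$. The derivations $\partial_\xi \colon O \to \CC[N]$ have finitely many homogeneous components. Their degrees $\chi$ satisfy $\ell(\chi) > 0$. Indeed, for $\xi = e_{-\gamma}$, the map $\partial_\xi$ lowers weights in $\CC[N]$ by $\gamma$ and sends $u_{\gamma'}$ to an element of weight $-\gamma-\gamma'$.

There is $\varepsilon \in \QQ$ with $w(\partial_\xi\varphi) \ge \widehat w(\varphi) + \varepsilon$ for all $\xi$ and $\varphi$. The same inequality then holds for each homogeneous component of $\partial_\xi$. By Lemma~\ref{lemma_ext}, $a \in \mathcal P(w)$ whenever $\varepsilon + a(\chi) \ge 0$ for all the degrees $\chi$. In (a) we may take $\varepsilon > 0$, because the value group is discrete. This proves (a). In general, for every $a \in \mathfrak a$ we get
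\begin{equation} \label{eqn_large}
a + n\ell \in \mathcal P(w) \quad \text{for all large } n.
\end{equation}

Let $v_1 + \mathcal C$ be the set of $H$-invariant geometric valuations that agree with $w$ on $\CC(X)^B$. By Lemma~\ref{lemma_ext}, $\mathcal P(w)$ is identified with the subset of those vanishing on $\Gamma^0$. This subset is nonempty by (\ref{eqn_large}). Both $v_1$ and the elements of $\mathcal C$ are nonnegative on $\Theta$. Hence $v_1$ vanishes on $\Theta$, and so on $\Gamma^0$. The subset is therefore $v_1 + \mathcal C_0$. Finally, (\ref{eqn_large}) shows that $\mathcal C_0$ spans $\mathfrak a$.
\end{proof}

Choose an inward normal $\sigma \in \QQ\Lambda/\QQ\Xi$ for each facet of $\mathcal C_0$, and let $\Sigma$ be the set of these normals. It depends neither on $\mathcal F$ nor on $w$.

\subsection{Short tails}

A \textit{tail} is a function $\tau = s/(s_1\cdots s_n)$, where the $s_i \in A$ are homogeneous eigenvectors and $s$ is an eigenvector in $\langle s_1\rangle\cdots\langle s_n\rangle$ (compare \cite[\S\,20]{Tim}). Every $H$-invariant valuation is nonnegative on tails.

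For $F \in \mathcal F$, put $s_F = Ff^n$ with $n = \max(1,\ord F)$. A \textit{short tail} of $F$ is a tail $\tau = s/(fs_F)$, with $s \in \langle f\rangle\langle s_F\rangle$, such that $\ell(\wt\tau) > 0$ and $-\wt\tau$ is a sum of at most two positive roots. In this case $\tau F \in \CC[N]$ and $\ord(\tau F) \le n+1$.

\begin{proposition} \label{prop_wall}
Let $w$ be adapted to $\mathcal F$, and let $\sigma \in \Sigma$. Then some element of $\mathcal F$ has a short tail $\tau$ such that $\wt\tau$ is a positive multiple of $\sigma$ modulo $\QQ\Xi$ and $(w + a_w)(\tau) = 0$.
\end{proposition}

\begin{proof}
Take $a$ in the relative interior of the facet of $\mathcal P(w)$ corresponding to $\sigma$, and put $v = \widehat{w+a}$. It suffices to find a short tail with $v(\tau) = 0$. Indeed, $a' \mapsto w(\tau) + a'(\wt\tau)$ is then a nonconstant affine function that is nonnegative on $\mathcal P(w)$ and vanishes at $a$. So it is an equation of that facet, and the facet contains $a_w$.

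Assume, on the contrary, that $v(\tau) > 0$ for all short tails. Consider the domains $\gr A$ and $\gr O = (\gr\CC[N])[u_\gamma]$ associated with the filtration by $v$. The group $H$ acts on the first, and $\mathfrak h$ acts on the second by derivations. Let $J \subset \gr O$ be the ideal generated by the $u_\gamma$. We shall show that
\begin{equation} \label{eqn_goal}
\mathfrak n \cdot \gr O \subset J.
\end{equation}
This inclusion is the hypothesis of Lemma~\ref{lemma_cone}(a) for $w + a$. It makes $a$ an interior point of $\mathcal P(w)$, a contradiction.

\textit{Step}~1. The subalgebra of $\gr A$ generated by $\langle f\rangle$ defines an irreducible $H$-stable subvariety $X' \subset \PP(\langle f\rangle^*)$ containing $Y$. We show that $X' = Y$. (The weight computation below is familiar from the deformation theory of cones of highest weight vectors; see \cite{BCF}.)

If $X' \ne Y$, then $T_yX'/T_yY$ contains a nonzero vector $\eta$, of some weight $\beta$, annihilated by all $e_{-\alpha}$. Lift $y$ to a lowest weight vector $\widetilde y \in \langle f\rangle^*$, and lift $\eta$ to a vector $\widetilde\eta \in \langle f\rangle^*$ of weight $\beta - \lambda$. For some $\alpha \in \Pi$, the vector $e_{-\alpha}\widetilde\eta$ is nonzero, and it lies in $\CC\widetilde y + \mathfrak h\widetilde y$. So $\beta - \alpha$ is zero or a positive root. Moreover, $\ell(-\beta) > 0$, because $L$ preserves the line $\CC\widetilde y$.

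Lemma~\ref{lemma_lift} with $n = 0$ now gives an eigenvector of weight $2\lambda - \beta$ in $\langle f\rangle \otimes \langle f\rangle$ with nonzero image in $\gr A$. Its image in $A$ defines a short tail of $1$ on which $v$ vanishes. This contradicts our assumption.

Thus $X' = Y$. Consequently, for every weight vector $f' \in \langle f\rangle$ of weight different from $\lambda$, the class of $f'/f$ in $\gr O$ is a polynomial in the $u_\gamma$ without constant term. In particular, it lies in $J$. It follows that $J$ is $\mathfrak n$-stable, so $\mathfrak n$ acts by derivations on $\gr O/J = \gr\CC[N]$.

\textit{Step}~2. Let $F \in \mathcal F$, with $s_F \in A_n$. Let $W_0 \subset \langle s_F\rangle$ be the $L$-module generated by $s_F$, and put $W_1 = \sum_\alpha\mathfrak n_\alpha W_0$. We show that the image of $W_1/f^n$ in $\gr O$ lies in $J$.

Otherwise there is an eigenvector $s' \in W_1$ of $L$ such that the class of $s'/f^n$ is not in $J$. Its weight is $\wt s_F - \gamma$, where $-\gamma$ is a weight of some $\mathfrak n_\alpha$. It is annihilated by $e_\alpha$ for $\alpha \in \Pi_L$ and by $e_\alpha^2$ for the other simple roots. So (\ref{eqn_PRV}) applies and gives an element $s = fs' + \sum f'_is'_i$ of $\langle f\rangle\langle s_F\rangle$. By Step~1, the class of $s/f^{n+1}$ in degree $v(s_F)$ is congruent to that of $s'/f^n$ modulo $J$. Hence $s$ is an eigenvector with $v(s) = v(s_F)$. Then $s/(fs_F)$ is a short tail on which $v$ vanishes, a contradiction.

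\textit{Step}~3. By Steps~1 and~2, each $\mathfrak n_\alpha$ annihilates the images in $\gr\CC[N]$ of the $L$-modules generated by the elements of $\mathcal F$. Since $w + a$ is adapted, the field generated by these images contains a copy of $E$ and the classes of $m_1,\ldots,m_r$, and these classes are algebraically independent over $E$. This field therefore has transcendence degree at least $\dim N$.

The transcendence degree of $\gr\CC[N]$ is at most $\dim N$, so $\gr\CC[N]$ is algebraic over that field. Hence the $\mathfrak n_\alpha$, and thus all of $\mathfrak n$, act trivially on $\gr\CC[N]$. This proves (\ref{eqn_goal}).
\end{proof}

\begin{lemma} \label{lemma_unique}
Let $\tau,\tau'$ be short tails of $F,F' \in \mathcal F$ whose weights are positive multiples of the same $\sigma \in \Sigma$ modulo $\QQ\Xi$. Then $\tau^b/\tau'^{\,b'} \in \Gamma^0$ for some positive integers $b,b'$.
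\end{lemma}

\begin{proof}
Choose $\alpha \in \Pi \setminus \Pi_L$ occurring in $\wt\tau$. Let $b'$ and $b$ be its coefficients in $-\wt\tau$ and $-\wt\tau'$, respectively. Then $1 \le b,b' \le 12$.

The weight of $\tau^b/\tau'^{\,b'}$ lies in $\QQ\Xi \subset \QQ\Pi_L$ and is a sum of at most $48$ roots. So it lies in the root lattice of $L$ and has length at most $48\sqrt6 < 204$. This function is the ratio of the eigenvectors $(\tau F)^bF'^{\,b'}$ and $(\tau'F')^{b'}F^b$, whose orders are at most $12 \cdot 9 + 12 \cdot 8 = 204$. By Proposition~\ref{prop_rigid}(b), a positive power of it lies in $\Gamma^0$.
\end{proof}

\section{Completion of the proofs}
\label{sect_end}

For $\mathbf d = (d_1,\ldots,d_q)$, put $V^{\mathbf d} = V_1^{d_1}\cdots V_q^{d_q} \subset A$. Let $f_i \in V_i$ be an eigenvector.

\begin{proof}[Proof of Theorem~\textup{\ref{thm_main}(a)}]
The $V^{\mathbf d}$ are the components of the multihomogeneous coordinate ring of the variety in question. By \cite{VK}, it suffices to prove that they are all multiplicity free.

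The elements of the set
\[
\mathcal F_1 = \{1,\ x_1,\ldots,x_r,\ f_1/f,\ldots,f_q/f\}
\]
have order at most $7$. By Proposition~\ref{prop_wall}, for each $\sigma \in \Sigma$ we can choose a short tail $\tau_\sigma$ of some $F_\sigma \in \mathcal F_1$ whose weight is a positive multiple of $\sigma$ modulo $\QQ\Xi$. The elements of
\[
\mathcal F = \mathcal F_1 \cup \{\tau_\sigma F_\sigma \mid \sigma \in \Sigma\}
\]
have order at most $8$. Define $\Delta$ and $m_1,\ldots,m_r$ for this set as in \S\,\ref{subsec_adapted}. Then all $\tau_\sigma$ lie in $\Delta$. Proposition~\ref{prop_wall} and Lemma~\ref{lemma_unique} show that
\begin{equation} \label{eqn_apex}
(w + a_w)(\tau_\sigma) = 0 \quad \text{for all } \sigma \in \Sigma \text{ and all } w \text{ adapted to } \mathcal F.
\end{equation}

Let $s \in V^{\mathbf d}$ be an eigenvector. The tail $\tau = s/\prod f_i^{d_i}$ belongs to $E[\Delta]$. Its weight is nonnegative on $\mathcal C_0$, so modulo $\QQ\Xi$ it is a nonnegative combination of elements of $\Sigma$. Hence there are integers $n > 0$, $n_\sigma \ge 0$, and an element $\delta \in \Gamma^0$ such that
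\[
\psi = \tau^n \Big/ \Big(\delta\prod_{\sigma \in \Sigma}\tau_\sigma^{n_\sigma}\Big) \in E[\Delta]
\]
has weight zero. For every adapted $w$, equation (\ref{eqn_apex}) gives
\[
w(\psi) = (w + a_w)(\psi) = n\,(w + a_w)(\tau) \ge 0.
\]

By (\ref{eqn_Noether}), the minimal polynomial of $\psi$ over $E(m_1,\ldots,m_r)$ has coefficients in $E[m_1^{\pm1},\ldots,m_r^{\pm1}]$. All extensions of all monomial valuations are nonnegative on $\psi$. So all monomial valuations are nonnegative on these coefficients, which therefore lie in $E$. Since $\CC(N)$ is purely transcendental over $E$, we get $\psi \in E$. Being an eigenvector of weight zero, $\psi$ is constant.

The data $n$, $n_\sigma$, $\delta$ can be chosen to depend only on $\wt\tau$. Thus $\tau^n$, and hence $s$, is determined up to a scalar by $\mathbf d$ and $\wt s$.
\end{proof}

\begin{proof}[Proof of Theorem~\textup{\ref{thm_main}(b)}]
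Call two multidegrees $\mathbf d,\mathbf d'$ \textit{linked} if they have the same total degree, at most $k$, and $V^{\mathbf d} \cap V^{\mathbf d'} \ne 0$. Let $D \subset \ZZ^q$ be generated by the differences of linked multidegrees. Let $S_0 \subset (\CC^\times)^q$ be the identity component of the common kernel of the characters in $D$.

Fix $n \le k$ and a simple $H$-module $W$. Since $W$ occurs in $A_n$ at most once, all $\mathbf d$ of total degree $n$ such that $W$ occurs in $V^{\mathbf d}$ are linked. So $S_0$ acts by one and the same character on the corresponding multihomogeneous components of $\mathrm S^nA_1$. The $W$-isotypic parts of all other components vanish on $X$. It follows that $S_0$ preserves the space of forms of degree $n$ vanishing on $X$. By the hypothesis on $X$, we get $S_0 \subset S$.

It remains to show that the homogeneous coordinate ring of $X$ is multiplicity free under $H \times S_0$. Let $s \in V^{\mathbf d}$ and $s' \in V^{\mathbf d'}$ be eigenvectors of the same weight, where $\mathbf d$ and $\mathbf d'$ agree on $S_0$. Then
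\[
n(\mathbf d - \mathbf d') = \sum\nolimits_j(\mathbf d'_j - \mathbf d_j)
\]
for some $n > 0$ and some linked pairs $\mathbf d_j,\mathbf d'_j$. Choose eigenvectors $s_j \in V^{\mathbf d_j} \cap V^{\mathbf d'_j}$. The eigenvectors $s^n\prod s_j$ and $s'^{\,n}\prod s_j$ have the same weight, and both lie in $V^{n\mathbf d + \sum\mathbf d_j}$. By the proof of part (a), they are proportional. Hence so are $s$ and $s'$.
\end{proof}

\begin{proof}[Proof of Theorem~\textup{\ref{thm_flag}}]
Let $\LL$ be the line bundle on $X_I$ with $H^0(X_I,\LL^n) = R(n\pi_I)$. It embeds $X_I$ as an intersection of quadrics, and the image of $S$ in $\Aut X_I$ lies in $C_I$. By Theorem~\ref{thm_main}(b), $R(c\pi_I)$ contains two nonproportional eigenvectors $s,s'$ of $H$ of the same weight.

Put $n = \min_{i \in I}\lfloor\lambda_i/c\rfloor$ and choose an eigenvector $s_0$ of $H$ in $R(\lambda - nc\pi_I)$. The sum of all simple $G$-modules is a domain under the Cartan product. Hence the products $s_0s^js'^{\,n-j}$, $0 \le j \le n$, are linearly independent eigenvectors of the same weight in $R(\lambda)$.
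\end{proof}

\begin{proof}[Proof of Corollary~\textup{\ref{crl_flag}}]
Suppose that $R(\lambda)|_H$ is multiplicity free. Then $X_I$ is $(H \times C_I)$-spherical by Theorem~\ref{thm_flag}. Multiplication by an eigenvector in $R(\lambda - \pi_I)$ shows that $R(\pi_I)|_H$ is multiplicity free. The Lie algebra of $C_I$ acts faithfully on $R(\pi_I)$ and commutes with $H$, so it acts by scalars on the simple summands. Thus $C_I$ is a torus, which proves (a). Part (b) follows from (a) and the theorem of Vinberg and Kimelfeld.
\end{proof}

\end{document}
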